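\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Unrectifiability of metric spaces: a short proof]{A short proof of a criterion for unrectifiability of a metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ap}{ap}

\begin{document}
\sloppy

\begin{abstract}
Haj{\l}asz and Malekzadeh proved that the image of a Lipschitz map
$f:\R^k\supset E\to X$ into a metric space has $\Hm^k$-measure zero exactly when all
of its projections to $\R^k$ by distance functions do. We give a short proof of
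their theorem. The measure of the image is bounded by the integral of a single
directional derivative, and this bound is obtained by cutting a cube into boxes and
counting them. Neither metric differentiability nor the implicit function theorem
is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A metric space $(X,d)$ is called {\em purely $k$-unrectifiable} when
$\Hm^k(f(E))=0$ for all measurable sets $E\subset\R^k$ and all Lipschitz maps
$f:E\to X$. To verify this property one needs a test which tells whether a given
Lipschitz image is a null set. Haj{\l}asz and Malekzadeh \cite{HM} found a test
that involves only maps between Euclidean spaces, and they applied it to the
Heisenberg groups. The aim of this note is to prove their result in a simpler way.

Given $f:E\to X$ and points $y_1,\ldots,y_k\in X$, we follow \cite{HM} and call
$$
g:E\to\R^k,
\qquad
g(x)=\big(d(f(x),y_1),\ldots,d(f(x),y_k)\big),
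$$
the {\em projection of $f$} associated with these points. It is the composition of
$f$ with a Lipschitz map from $X$ to $\R^k$.

The {\em approximate derivative} $\ap Dg(x)$ of a map $g:E\to\R^N$ is the derivative
of $g$ at $x$ taken along a measurable subset of $E$ that has density one at $x$.
Recall that a real valued $L$-Lipschitz function on a subset of $\R^k$ has an
$L$-Lipschitz extension to $\R^k$ (McShane), and that a Lipschitz function on $\R^k$
is differentiable a.e.\ (Rademacher); see \cite{EG}. As almost all points of $E$ are
density points, a Lipschitz map $g$ and any Lipschitz extension $G:\R^k\to\R^N$ of
$g$ satisfy
\begin{equation}
\label{apD}
\ap Dg=DG\quad\text{a.e.\ in $E$.}
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{HM}}]
\label{main}
For a Lipschitz map $f:E\to X$ from a measurable set $E\subset\R^k$ to an arbitrary
metric space, the following four conditions are equivalent.
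\begin{enumerate}
\item $\Hm^k(f(E))=0$.
\item $\Hm^k(\varphi(f(E)))=0$ whenever $\varphi:X\to\R^k$ is Lipschitz.
\item $\Hm^k(g(E))=0$ whenever $g$ is the projection of $f$ associated with $k$
distinct points of $X$.
\item $\rank(\ap Dg)<k$ a.e.\ in $E$ whenever $g$ is the projection of $f$
associated with $k$ distinct points of $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite{HM}, the proof shows that the points in (3) and (4) may be restricted
to any prescribed countable dense subset of $f(E)$.
\end{remark}

Lipschitz maps send $\Hm^k$-null sets to $\Hm^k$-null sets, so (1) implies (2), and
(3) is a special case of (2). That (3) implies (4) is a standard Euclidean fact: for
any Lipschitz map $g:E\to\R^k$,
\begin{equation}
\label{easy}
\Hm^k(g(E))=0
\quad\Longrightarrow\quad
\rank(\ap Dg)<k\ \text{ a.e.\ in $E$.}
\end{equation}
We recall the reason. Let $G$ be a Lipschitz extension of $g$, and let $S_n$ consist
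of those $x\in E$ for which $|G(x')-G(x)|\geq|x'-x|/n$ whenever $|x'-x|\leq 1/n$. On
a set $T\subset S_n$ of diameter at most $1/n$ the map $g$ has an $n$-Lipschitz
inverse, so $\Hm^k(T)\leq n^k\Hm^k(g(T))=0$. Hence all the sets $S_n$ are null.
Every point of $E$ at which $DG$ exists and is invertible lies in some $S_n$, and
\eqref{easy} follows from \eqref{apD}.

The substance of the theorem is thus the implication from (4) to (1). We know of two
earlier approaches to it. Both start by embedding $f(E)$ into $\ell^\infty$. The
argument of \cite{HM}, which was developed further in \cite{HMZ,HZ}, replaces the
coordinates of the map by $C^1$ functions off a small set, splits the domain
according to the rank, and straightens the map by the inverse function theorem. It
then applies a potential estimate on slices near a density point and concludes with
the $5r$-covering lemma. The other approach relies on Kirchheim's theorem on metric
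differentiability \cite{K}, see also \cite{AK}. One expresses the metric derivative
through the derivatives of the coordinates and then uses either the metric area
formula, as in \cite[Section~3]{EH}, or the metric Sard theorem. In the recent
account of Esmayli, Goldstein and Haj{\l}asz \cite[Theorem~4.6]{EGH}, the latter is
derived from the strong form of Kirchheim's theorem.

In both approaches one has to understand the map near almost every point. We replace
this local analysis by one inequality, Proposition~\ref{key}, that holds for every
Lipschitz map into $\ell^\infty$, every direction and every measurable set. Once the
coordinates are known to be differentiable a.e., its proof needs only the
fundamental theorem of calculus and Fubini's theorem.

Some ingredients are borrowed. Thin columns and Fubini's theorem are used in
\cite[Lemma~2.7]{HM}, where related ideas are attributed to \cite{BHW}. Taking the
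supremum of the directional derivatives of the coordinates, for a countable dense
set of directions, is familiar from the proofs of metric differentiability
\cite{AK,K}. The inequality itself can also be read off from Kirchheim's area
formula. Our contribution is its direct proof, in which each column is cut into
boxes according to the integral of the derivative.

Section~\ref{linfty} contains the proof of the implication from (4) to (1).
Section~\ref{quasi}, which is not needed for Theorem~\ref{main}, shows that the
variant of the theorem for quasiconvex spaces, proved in \cite{HM} by a separate
covering argument, is a corollary.

Throughout, $k\geq 1$, and $\Hm^k$ is the Hausdorff outer measure. It is defined by
means of diameters and normalized to agree in $\R^k$ with the Lebesgue measure, which
we also denote by $|\cdot|$. Lipschitz constants are taken to be positive, and
$C(k)$ is a constant that depends on $k$ alone.

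\section{Lipschitz mappings into $\ell^\infty$}
\label{linfty}

Let $F=(F_1,F_2,\ldots):\R^k\to\ell^\infty$ be $L$-Lipschitz. Outside a null set all
of the functions $F_i$ are differentiable, and there we define a linear map
$DF(x):\R^k\to\ell^\infty$ by
$$
DF(x)v=(\nabla F_1(x)\cdot v,\nabla F_2(x)\cdot v,\ldots).
$$
On the exceptional null set we put $DF(x)=0$. For each unit vector $v$ the function
$x\mapsto\Vert DF(x)v\Vert_\infty$ is measurable and bounded by $L$. If the gradients
$\nabla F_i(x)$ do not span $\R^k$, then $\ker DF(x)\neq\{0\}$, that is,
$\rank DF(x)<k$.

Theorem~\ref{main} reduces to the following Sard type theorem, which is the
difficult half of \cite[Theorem~2.2]{HM}.

\begin{theorem}
\label{sard}
If $F:\R^k\to\ell^\infty$ is Lipschitz and $\rank DF<k$ a.e.\ in a measurable set
$E\subset\R^k$, then $\Hm^k(F(E))=0$.
\end{theorem}

We carry out the reduction first. It is the Fr\'echet--Kuratowski embedding, used in
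the same way as in \cite{HM}.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (4), and let $f$ be $L$-Lipschitz. If $f(E)$ is finite, (1) is clear.
Otherwise take distinct points $y_1,y_2,\ldots$ forming a dense subset of the
separable space $f(E)$. Extend $x\mapsto d(f(x),y_i)$ to an $L$-Lipschitz function
$u_i:\R^k\to\R$ and put $F_i=u_i-u_i(0)$. Then $F=(F_1,F_2,\ldots)$ is an
$L$-Lipschitz map from $\R^k$ to $\ell^\infty$, and for $x,x'\in E$
$$
\Vert F(x)-F(x')\Vert_\infty
=\sup_i|d(f(x),y_i)-d(f(x'),y_i)|=d(f(x),f(x')).
$$
Thus $f(E)$ is isometric to $F(E)$. By (4) and \eqref{apD}, for each choice of
$i_1<\ldots<i_k$ the gradients $\nabla F_{i_1},\ldots,\nabla F_{i_k}$ are linearly
dependent a.e.\ in $E$. There are countably many choices, so $\rank DF<k$ a.e.\ in
$E$, and Theorem~\ref{sard} gives $\Hm^k(f(E))=\Hm^k(F(E))=0$.
\end{proof}

The obstacle in Theorem~\ref{sard} is that $DF(x)$ need not approximate $F$ near $x$,
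because the coordinates are not differentiable uniformly in $i$. However, the single
function $\Vert DF\,v\Vert_\infty$ dominates the derivatives of all coordinates in
the direction $v$, and so its integrals control all of them at once. This leads to
the next estimate.

\begin{proposition}
\label{key}
Let $F:\R^k\to\ell^\infty$ be $L$-Lipschitz and let $v\in\R^k$ be a unit vector. Then
for every measurable set $A\subset\R^k$
\begin{equation}
\label{keyineq}
\Hm^k(F(A))\leq C(k)L^{k-1}\int_A\Vert DF(x)v\Vert_\infty\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Dividing $F$ by $L$ and choosing suitable orthonormal coordinates, we may assume that
$L=1$ and $v=e_k$. Let $w(x)=\Vert DF(x)e_k\Vert_\infty$, so that
$|\partial_kF_i|\leq w\leq 1$ a.e.\ for all $i$.

Consider first a closed cube $Q=Q'\times J\subset\R^{k-1}\times\R$ of edge length
$s$. Let $m$ be a positive integer and $\delta=s/m$. Divide $Q'$ into $m^{k-1}$ cubes
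$P$ of edge length $\delta$. Since $\int_{P\times I}w$ depends continuously on the
endpoints of the interval $I$, we can cut each column $P\times J$ into at most
$1+\delta^{-k}\int_{P\times J}w$ boxes $R=P\times I$ with
$$
\int_R w\leq\delta^k.
$$
In this way $Q$ is divided into at most $m^{k-1}+\delta^{-k}\int_Q w$ boxes.

A box $R=P\times I$ may be long, but its image is small. Indeed, let
$(p,t),(p',t')\in R$ and $z\in P$. Going from $(p,t)$ to $(p',t')$ through $(z,t)$
and $(z,t')$, we get for every $i$
$$
|F_i(p,t)-F_i(p',t')|\leq 2\sqrt{k}\,\delta+\int_I|\partial_kF_i(z,\tau)|\,d\tau.
$$
Average over $z\in P$ (if $k=1$, then $P$ is a single point). By Fubini's theorem
$$
|F_i(p,t)-F_i(p',t')|\leq 2\sqrt{k}\,\delta+\delta^{1-k}\int_R w\leq 3\sqrt{k}\,\delta.
$$
The bound does not depend on $i$, so $\diam F(R)\leq 3\sqrt{k}\,\delta$. Summing over
all boxes,
$$
\sum_R(\diam F(R))^k
\leq(3\sqrt{k}\,\delta)^k\Big(m^{k-1}+\delta^{-k}\int_Q w\Big)
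=(3\sqrt{k})^k\Big(\frac{s^k}{m}+\int_Q w\Big).
$$
The sets $F(R)$ cover $F(Q)$ and their diameters tend to zero uniformly as
$m\to\infty$. This proves \eqref{keyineq} for $A=Q$.

An open set is a countable union of such cubes with disjoint interiors, so
\eqref{keyineq} holds for open sets. A measurable set $A$ lies in open sets $U$ with
$|U\setminus A|$ as small as we like, and
$$
\Hm^k(F(A))\leq C(k)\int_U w\leq C(k)\Big(\int_A w+|U\setminus A|\Big).
$$
Hence \eqref{keyineq} holds for $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sard}]
Let $F$ be $L$-Lipschitz. By countable subadditivity we may assume that $|E|<\infty$.
After discarding a null set, whose image is null too, we may also assume that
$\ker DF(x)\neq\{0\}$ for all $x\in E$. Fix $\eps>0$ and a sequence
$v_1,v_2,\ldots$ dense in the unit sphere of $\R^k$. For each $x\in E$ there is $j$
with $\Vert DF(x)v_j\Vert_\infty<\eps$. Let $E_j$ be the set of those $x\in E$ for
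which $j$ is the least such index. The sets $E_j$ form a measurable partition of $E$.
Proposition~\ref{key}, applied to $E_j$ and $v_j$, gives
$$
\Hm^k(F(E))\leq\sum_j\Hm^k(F(E_j))
\leq C(k)L^{k-1}\sum_j\eps|E_j|=C(k)L^{k-1}\eps|E|.
$$
Now let $\eps\to 0$.
\end{proof}

With this, Theorem~\ref{main} is fully proved.

\section{A variant of Theorem~\ref{main}}
\label{quasi}

Recall that $X$ is {\em quasiconvex} if, for some $M\geq 1$, each pair of points
$y,y'\in X$ is joined by a curve of length at most $Md(y,y')$. We write
$\ell(\gamma)$ for the length of a curve $\gamma$. The applications to
Carnot--Carath\'eodory spaces in \cite{HM} are based on the following result, in
which one map $\Phi$ takes the place of all the distance functions.

\begin{theorem}[{\cite[Theorem~4.2]{HM}}]
\label{variant}
Let $X$ be complete and quasiconvex. Let $\Phi:X\to\R^N$ be Lipschitz, and suppose
there is a constant $C_\Phi$ such that $\ell(\gamma)\leq C_\Phi\ell(\Phi\circ\gamma)$
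for every rectifiable curve $\gamma$ in $X$. Then for a Lipschitz map $f:E\to X$ on a
measurable set $E\subset\R^k$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Hm^k(f(E))=0$.
\item[(b)] $\Hm^k(\Phi(f(E)))=0$.
\item[(c)] $\rank(\ap D(\Phi\circ f))<k$ a.e.\ in $E$.
\end{enumerate}
\end{theorem}

We deduce it from Theorem~\ref{main} by comparing derivatives along lines. The
filling of gaps by curves comes from \cite[Section~4]{HM}. For related results with
a metric space in place of $\R^N$, see \cite{EH,HMZ}.

\begin{proof}
Clearly (a) implies (b). Applying \eqref{easy} to every $k$-tuple of components of
$\Phi\circ f$ shows that (b) implies (c); for $N<k$ there is nothing to prove.

Assume (c), and let $f$ be $L$-Lipschitz. Since $X$ is complete, $f$ extends to an
$L$-Lipschitz map on $\overline{E}$. Fix $y\in X$, and let $u:\R^k\to\R$ and
$h:\R^k\to\R^N$ be Lipschitz extensions of $d(f(\cdot),y)$ and $\Phi\circ f$ from
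$\overline{E}$. We claim that for each unit vector $v$
\begin{equation}
\label{compare}
|\nabla u(x)\cdot v|\leq C_\Phi|Dh(x)v|
\quad\text{for a.e.\ $x\in E$.}
\end{equation}
Take $z\in\R^k$ such that the closed set $T=\{t\in\R:\,z+tv\in\overline{E}\}$ is not
empty, and put $\gamma(t)=f(z+tv)$ for $t\in T$. On each bounded component $(a,b)$ of
$\R\setminus T$ let $\gamma$ run with constant speed from $\gamma(a)$ to $\gamma(b)$
along a curve of length at most $ML(b-a)$. On each unbounded component let $\gamma$
keep its value at the endpoint. Then $\gamma:\R\to X$ is $ML$-Lipschitz, and for
$t<t'$
$$
|d(\gamma(t'),y)-d(\gamma(t),y)|\leq\ell(\gamma|_{[t,t']})
\leq C_\Phi\int_t^{t'}|(\Phi\circ\gamma)'(\tau)|\,d\tau.
$$
Hence $|\frac{d}{dt}d(\gamma(t),y)|\leq C_\Phi|(\Phi\circ\gamma)'(t)|$ for a.e.\ $t$.
For $t\in T$ we have $d(\gamma(t),y)=u(z+tv)$ and $\Phi(\gamma(t))=h(z+tv)$. Lipschitz
functions that agree on $T$ have equal derivatives a.e.\ in $T$, so \eqref{compare}
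follows from Fubini's theorem.

Using \eqref{compare} for a countable dense set of directions, we see that at almost
every $x\in E$ the inequality holds for all $v$ simultaneously. At such points
$\nabla u(x)$ is orthogonal to $\ker Dh(x)$. This kernel does not depend on $y$, and
by (c) and \eqref{apD} it is nontrivial a.e.\ in $E$. Therefore the approximate
derivative of every projection of $f$ has rank less than $k$ a.e.\ in $E$, and (a)
follows from Theorem~\ref{main}.
\end{proof}

\end{document}
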